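\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Lattice Supersymmetry in the Open XXZ Model:\\
A Cayley--Hamilton Proof of the Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Weston and Yang found the commutation relations of the length-changing supercharge of the open XXZ chain at $\Delta=-\frac12$ with the four entries of the double-row monodromy matrix. We give a short proof of their theorem, with no induction and no enumeration of vertex configurations. We identify the two spin states with $x$ and $x^2$ in $\C[x]/(x^3)$. Up to constant terms, the R-matrix is then the substitution of a $2\times2$ matrix for $x$, which is well defined by the Cayley--Hamilton theorem. The supercharge multiplies neighbouring sites, and substitution respects products. Hence only the ends of the chain contribute, and one $2\times2$ calculation gives all four relations.
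\end{abstract}

\section{Introduction}

This paper concerns the open XXZ chain with Hamiltonian
\begin{equation}\label{eq:H}
H^{(N)}=-\frac12\sum_{i=1}^{N-1}\Big(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}-\frac12\sigma^z_i\sigma^z_{i+1}\Big)-\frac14(\sigma^z_1+\sigma^z_N)+\frac{3N-1}{4},
\end{equation}
acting on $V^{\ot N}$ with $V=\C^2$. The chain has a lattice supersymmetry (SUSY) \cite{FNS,YF}: there are operators $Q^{(N)}:V^{\ot N}\to V^{\ot N-1}$ such that
\begin{equation}\label{eq:susy}
H^{(N)}=Q^{(N)\dag}Q^{(N)}+Q^{(N+1)}Q^{(N+1)\dag},\qquad Q^{(N-1)}Q^{(N)}=0 .
\end{equation}
Supersymmetries of this kind, and the cohomology that governs their zero-energy states, have been studied for many other chains \cite{HF,H,HL0}.

Weston and Yang \cite{WY} connected this SUSY with the algebraic Bethe ansatz. Their main theorem gives the commutation relations of $Q^{(N)}$ with the entries $\cA,\cB,\cC,\cD$ of Sklyanin's double-row monodromy matrix \cite{Sk}, and so determines how $Q^{(N)}$ acts on Bethe states. They prove it by a simultaneous induction on the four relations, using eight recursions obtained by listing vertex configurations.

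The closest later work that we know is that of Hagendorf and Li\'enardy, who proved that the transfer matrix of the supersymmetric eight-vertex model commutes with the supercharge up to a scalar, for periodic \cite{HL1} and open \cite{HL2} boundaries. They introduce auxiliary operators, verify by direct computation local identities linking these to the R-matrix, the K-matrices and the local supercharge, and then sum the identities along the chain. Their results are stated for transfer matrices, but their method can be adapted to the monodromy matrix, and it is shorter than that of \cite{WY}.

Here we prove the full theorem of \cite{WY} without having to verify such a bulk identity in components. The weights $a,b,c$ of the R-matrix and the scalar $d$ in the commutation relations satisfy $a+b+d=0$ and $ab+c^2=d^2$. Our starting point is that these two identities say that
\[
X=\frac1d\mat{ax}{cx^2}{-c}{bx}
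\]
has trace $-x$ and determinant $x^2$. It follows that $X^3=x^3$, so that $x\mapsto X$ defines an algebra homomorphism on $\C[x]/(x^3)$. Modulo constant terms, this homomorphism is the R-matrix divided by $d$, while $Q^{(N)}$ is an alternating sum of multiplications. The second statement is the classical normalisation of the bar complex, due to Eilenberg and Mac Lane (see \cite{ML}); we include its short proof. We have not found the first statement in the literature.

Sections 2 and 3 define the SUSY operator and the monodromy matrix, in the conventions of \cite{WY}. Section 4 contains the theorem, its proof and the resulting action on Bethe states. In Section 5 we compare the argument with that of \cite{HL1,HL2}.

\section{The SUSY Operator of the Open XXZ Model}

Let $V=\C v_+\oplus\C v_-$, and label the sites from right to left, so that $V^{\ot N}=V_N\ot\cdots\ot V_1$. The local supercharge $q:V\ot V\to V$ sends $v_+\ot v_+$ to $v_-$ and the other three basis vectors to zero. The SUSY operator is
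\begin{equation}\label{eq:Q}
Q^{(N)}=\sum_{i=1}^{N-1}(-1)^{i+1}q_{i+1,i},
\end{equation}
where $q_{i+1,i}$ merges sites $i+1$ and $i$ into a new site $i$, and the labels of the sites to their left drop by one. We need only this definition, and not the properties \eqref{eq:susy}.

\section{The Monodromy Matrix of the SUSY XXZ Chain}

Fix $\eta=2\pi\mathrm{i}/3$, and for $u\in\C$ put
\[
a=\frac{\sinh(u+\eta)}{\sinh\eta},\qquad b=\frac{\sinh u}{\sinh\eta},\qquad c=1,\qquad d=\frac{\sinh(u-\eta)}{\sinh\eta}.
\]
These functions satisfy
\begin{equation}\label{eq:ids}
a+b+d=0,\qquad ab+c^2=d^2 .
\end{equation}
The first identity holds because $2\cosh\eta=-1$. The second is $\sinh(w-\eta)\sinh(w+\eta)=\sinh^2w-\sinh^2\eta$ at $w=u-\eta$, since $\sinh(u-2\eta)=\sinh(u+\eta)$.

The R-matrix and the K-matrices are
\[
R=\begin{pmatrix}a&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&a\end{pmatrix},\qquad
K^-=\mat{d}{0}{0}{-a},\qquad K^+=\mat{b}{0}{0}{-d}.
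\]
Let $V_0$ be an auxiliary copy of $V$. Since $R_{j0}=R_{0j}$, the double-row monodromy matrix is
\begin{equation}\label{eq:U}
U^{(N)}=R_{0N}\cdots R_{01}\,K^-_0\,R_{01}\cdots R_{0N}=\mat{\cA^{(N)}}{\cB^{(N)}}{\cC^{(N)}}{\cD^{(N)}},
\end{equation}
written as a matrix in $V_0$ whose entries act on $V^{\ot N}$. The transfer matrix is
\[
t^{(N)}=\mathrm{Tr}_{V_0}\big(K_0^+U^{(N)}\big)=b\,\cA^{(N)}-d\,\cD^{(N)},
\]
and the Bethe states are the vectors $\cB^{(N)}(\lambda_1)\cdots\cB^{(N)}(\lambda_m)\,\Omega^{(N)}$, where $\Omega^{(N)}=v_+^{\ot N}$. We display the spectral parameter only when it is needed.

\section{The Commutation Relations and the Action on Bethe States}

Let $E^+,E^-:V\to\C$ be the coefficients of $v_+,v_-$. If $Z$ is a matrix in $V_0$ with operator entries, we write $Z[v]$ for the matrix obtained by applying each entry to the vector $v$. Thus $R$ is specified by
\begin{equation}\label{eq:Rv}
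R[v_+]=\mat{av_+}{cv_-}{0}{bv_+},\qquad R[v_-]=\mat{bv_-}{0}{cv_+}{av_-}.
\end{equation}
Maps that do not involve $V_0$ act on such matrices entry by entry.

\begin{theorem}[Weston and Yang \cite{WY}]\label{thm}
For all $N\geq2$ and $u\in\C$,
\begin{align}
Q^{(N)}\cA^{(N)}-d^2\cA^{(N-1)}Q^{(N)}&=(-1)^N cd\,E^+\ot\cB^{(N-1)},\label{eq:A}\\
Q^{(N)}\cB^{(N)}-d^2\cB^{(N-1)}Q^{(N)}&=0,\label{eq:B}\\
Q^{(N)}\cC^{(N)}-d^2\cC^{(N-1)}Q^{(N)}&=(-1)^N\big(ac\,E^+\ot\cA^{(N-1)}+c^2E^-\ot\cB^{(N-1)}\nonumber\\
&\hspace{22mm}+cd\,E^+\ot\cD^{(N-1)}\big),\label{eq:C}\\
Q^{(N)}\cD^{(N)}-d^2\cD^{(N-1)}Q^{(N)}&=(-1)^N bc\,E^+\ot\cB^{(N-1)}.\label{eq:D}
\end{align}
\end{theorem}

\begin{proof}
Both sides are continuous in $u$, so we may assume that $d\neq0$. We enlarge each site to the commutative algebra
\[
\hV=\C[x]/(x^3)=\C1\oplus V,\qquad v_+=x,\quad v_-=x^2 .
\]
Its multiplication $\mu:\hV\ot\hV\to\hV$ restricts to $q$ on $V\ot V$. Let $E^0,E^+,E^-$ be the coefficients of $1,x,x^2$. Let $p:\hV\to V$ delete the constant term; we also write $p$ for its tensor powers.

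\medskip\noindent\emph{Step 1: the R-matrix is a substitution.}
By \eqref{eq:ids}, the matrix
\[
X=\frac1d\mat{ax}{cx^2}{-c}{bx}\in\mathrm{Mat}_2(\hV)
\]
has trace $-x$ and determinant $x^2$. The Cayley--Hamilton theorem gives $X^2=-x(X+x)$, and hence $X^3=x^3=0$. So $f(X)$ is well defined for $f\in\hV$, and we can define an operator $\hR$ on $V_0\ot\hV$ by $\hR[f]=d\,f(X)$. Using $X^2=-x(X+x)$ and $a+b+d=0$ for the last matrix, we have
\begin{equation}\label{eq:hR}
\hR[1]=\mat{d}{0}{0}{d},\qquad
\hR[x]=\mat{ax}{cx^2}{-c}{bx},\qquad
\hR[x^2]=\mat{bx^2}{0}{cx}{ax^2}.
\end{equation}
Comparison with \eqref{eq:Rv} shows that $p\hR=Rp$. Therefore, if $\hU^{(N)}$ is defined by \eqref{eq:U} with $\hR$ in place of $R$, then $p\,\hU^{(N)}=U^{(N)}p$. Moreover
\begin{equation}\label{eq:mult}
\mu\,\hR_{02}\hR_{01}=\mu\,\hR_{01}\hR_{02}=d\,\hR\,\mu,
\end{equation}
because $\hV$ is commutative and so all three expressions send $f\ot g$ to $d^2f(X)g(X)$.

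\medskip\noindent\emph{Step 2: removing a site.}
Define maps $\partial_0,\dots,\partial_N:\hV^{\ot N}\to\hV^{\ot N-1}$ as follows. For $0<i<N$, the map $\partial_i$ multiplies sites $i+1$ and $i$. The maps $\partial_0$ and $\partial_N$ apply $E^0$ to site $1$ and to site $N$ respectively. We compute
\[
\Gamma_i=\partial_i\,\hU^{(N)}-d^2\,\hU^{(N-1)}\partial_i .
\]
For $0<i<N$, the only factors of $\hU^{(N)}$ that act on sites $i+1$ and $i$ are the adjacent pairs $\hR_{0,i+1}\hR_{0i}$ and $\hR_{0i}\hR_{0,i+1}$. When $\partial_i$ is moved through the product, \eqref{eq:mult} turns each pair into $d\,\hR_{0i}$. Hence $\Gamma_i=0$.

For the two ends, put $\sigma=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and read off from \eqref{eq:hR} that
\[
E^0\hR=d\,E^0-c\,\sigma E^+,\qquad E^+\hR=\mat{aE^+}{0}{cE^-}{bE^+}.
\]
Let $W=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be any matrix whose entries do not act on the site carrying $\hR$. Then
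\begin{equation}\label{eq:end}
E^0\,\hR\,W\hR=d\,W(E^0\hR)-c\,\sigma W(E^+\hR)=d^2E^0\ot W-M(W),
\end{equation}
where $M(W)=cd\,W\sigma E^++c\,\sigma W(E^+\hR)$, that is,
\begin{equation}\label{eq:M}
M(W)=c\mat{d\,E^+\ot B}{0}{a\,E^+\ot A+c\,E^-\ot B+d\,E^+\ot D}{\quad b\,E^+\ot B}.
\end{equation}
At site $1$ we take $W=K^-$. Here $A=d$, $B=0$ and $D=-a$, so $M(K^-)=0$ and $\Gamma_0=0$. At site $N$ we take $W=\hU^{(N-1)}$, and obtain $\Gamma_N=-M(\hU^{(N-1)})$. The alternating sum $\partial=\sum_{i=0}^N(-1)^{i+1}\partial_i$ therefore satisfies
\begin{equation}\label{eq:lift}
\partial\,\hU^{(N)}-d^2\,\hU^{(N-1)}\partial=(-1)^NM(\hU^{(N-1)}).
\end{equation}

\medskip\noindent\emph{Step 3: deleting constant terms.}
We have $p\,\partial=Q^{(N)}p$, as one sees by applying both sides to a tensor product of monomials. If no factor is $1$, then $\partial_0$ and $\partial_N$ give zero, and the other terms give \eqref{eq:Q}. If the factor at site $j$ is $1$, then $\partial_{j-1}$ and $\partial_j$ both delete it, and they cancel. Every other $\partial_i$ leaves this factor in place, so both sides vanish.

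Now apply $p$ to \eqref{eq:lift}, and move it to the right using $p\,\partial=Q^{(N)}p$, $p\,\hU=Up$ and $E^\pm=E^\pm p$. As $p$ is surjective,
\[
Q^{(N)}U^{(N)}-d^2\,U^{(N-1)}Q^{(N)}=(-1)^NM(U^{(N-1)}).
\]
By \eqref{eq:M}, the four entries of this equation are \eqref{eq:A}--\eqref{eq:D}.
\end{proof}

The consequences drawn in \cite{WY} for the transfer matrix and the Bethe states follow quickly. The right-hand sides of \eqref{eq:A} and \eqref{eq:D} cancel in $t=b\cA-d\cD$, so
\[
Q^{(N)}t^{(N)}=d^2\,t^{(N-1)}Q^{(N)} .
\]
Next take $u=\eta$, where $b=1$, $d=0$ and $K^-=\mathrm{diag}(0,1)$. Then $\cD^{(N)}(\eta)$ is the product of the lower right entries of $R_{0N}\cdots R_{01}$ and $R_{01}\cdots R_{0N}$. Since $R[v_+]$ is triangular, each of these multiplies $\Omega^{(N)}$ by $b^N=1$. Applying \eqref{eq:D} to $\Omega^{(N)}$ thus gives $Q^{(N)}\Omega^{(N)}=(-1)^N\cB^{(N-1)}(\eta)\,\Omega^{(N-1)}$. Together with \eqref{eq:B}, this yields
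\begin{multline*}
Q^{(N)}\,\cB^{(N)}(\lambda_1)\cdots\cB^{(N)}(\lambda_m)\,\Omega^{(N)}\\
=(-1)^N\prod_{j=1}^m d(\lambda_j)^2\;\cB^{(N-1)}(\lambda_1)\cdots\cB^{(N-1)}(\lambda_m)\,\cB^{(N-1)}(\eta)\,\Omega^{(N-1)}
\end{multline*}
for arbitrary $\lambda_1,\dots,\lambda_m\in\C$.

\section{Discussion}

We have derived Theorem \ref{thm} from the trace and determinant of one $2\times2$ matrix, together with the boundary formula \eqref{eq:end}. That formula is used twice: at one end of the chain it accounts for the choice of $K^-$, and at the other it produces the four right-hand sides.

To see the connection with \cite{HL1,HL2}, apply $p$ to \eqref{eq:mult} and use $p\mu=q(p\ot p)+E^0\ot p+p\ot E^0$. On $V_0\ot V\ot V$ one obtains
\[
q\,R_{01}R_{02}-d\,R\,q=S_1R_{02}+R_{01}S_2,\qquad S_j=c\,\sigma_0E^+_j .
\]
This is a six-vertex, length-lowering identity of the type introduced by Hagendorf and Li\'enardy, with $S$ as the auxiliary operator. In our approach $-S$ is just the constant term of $X$, multiplied by $d$. Keeping that term removes the correction terms from the bulk altogether. The cancellation between neighbouring sites is left to Step 3, which involves neither $R$ nor $K^-$. An identity of the form \eqref{eq:mult} is familiar in algebra as one of the axioms for a twisted tensor product \cite{CSV}.

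Step 1 also extends to the eight-vertex model. Take non-zero weights $a,b,c,e$ with $d=-(a+b)\neq0$. Use the algebra $\C[x]/(x^3-\zeta x)$ with $v_+=x$ and $v_-=y=x^2-\zeta$, so that $xy=0$ and $y^2=-\zeta y$. The matrix
\[
X=\frac1d\mat{ax}{cy-e}{ey-c}{bx}
\]
has trace $-x$, and $d^2\det X=(ab+c^2+e^2+ce\zeta)\,y+ab\zeta-ce$. Hence $\det X=y$ precisely when
\[
\zeta=\frac{ce}{ab},\qquad (a^2+ab)(b^2+ab)=(c^2+ab)(e^2+ab),
\]
which are the conditions defining the supersymmetric eight-vertex model in \cite{HL1}. The Cayley--Hamilton theorem then gives $X^3=\zeta X$ and $d(X^2-\zeta)=\left(\begin{smallmatrix}bx^2&ex\\cx&ax^2\end{smallmatrix}\right)$. So, modulo constants, the eight-vertex R-matrix is again $f\mapsto d\,f(X)$. We have not treated the eight-vertex K-matrices in this way. It would also be interesting to know whether the algebras $\C[x]/(x^{\ell+2})$ give a similar description of the R-matrices of the spin-$\ell/2$ chains of \cite{H,HL0}.

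\end{document}
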